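\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\def\RZ{\mathbb{S}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\D{\mathbb{D}}
\def\HH{\mathcal{H}}
\def\NN{\mathcal{N}}
\def\GG{\mathcal{G}}
\def\la{\lambda}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\title[Laminations on Tame and Wild Boundaries]{Laminations of Polynomials on Tame and Wild Boundaries of Hyperbolic Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\HH$ be a bounded hyperbolic component of polynomials of degree $d$. We describe the real lamination of every map in $\partial\HH$ with locally connected Julia set. It arises from the lamination of $\HH$ by detaching the angles that land on grand orbits of parabolic points and adding at most $d-1$ minimal invariant relations. We then determine all cubic components whose lamination survives on the whole boundary. For types (A), (B) and (C), this happens if and only if no two bounded Fatou components touch. In particular there are counterexamples of each type, as conjectured by Y.~Wang. The same criterion holds in every degree $d\ge3$ for components with one attracting cycle. In degree five the lamination can be lost even on the tame boundary.
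\end{abstract}

\maketitle

\section{Background and Main Result}

\subsection{Polynomials and Laminations}
Let $\mathcal P_d$ be the space of monic centered polynomials of degree $d\ge2$, and let $\mathcal C_d$ be its connectedness locus. Put $\RZ=\R/\Z$ and $\tau_d(\theta)=d\theta$. For $f\in\mathcal C_d$ we write $K_f$ for the filled Julia set, $J_f$ for the Julia set, $R_f(\theta)$ for the external ray of angle $\theta$, and $z_\theta(f)$ for its landing point. The relation $z_\theta(f)=z_{\theta'}(f)$ on $\Q/\Z$ is the \emph{rational lamination} $\la_\Q(f)$. If $J_f$ is locally connected, the same relation on $\RZ$ is the \emph{real lamination} $\la_\R(f)$. Both are constant on a bounded hyperbolic component $\HH$, with values $\la_\Q(\HH)$ and $\la_\R(\HH)$.

In Milnor's classification \cite{Mcubic}, a cubic component has type (D) if its maps have two attracting cycles. Otherwise it has type (A), (B) or (C), according as the critical points lie in one periodic Fatou component, in two periodic components, or not both in periodic components. We call $f\in\partial\HH$ \emph{tame} if all attracting cycles of $\HH$ are still attracting at $f$, and \emph{wild} otherwise.

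We use the following terms from \cite{W}. An equivalence relation on $\RZ$ is \emph{invariant} if $\tau_d$ maps each class onto a class. It is \emph{minimal} if, in addition, all classes with more than one element are eventually mapped onto one class, the \emph{generator}. The equivalence relation generated by $L\subset\RZ\times\RZ$ is written $\langle L\rangle$; no closure is taken.

Y.~Wang \cite[Theorem 1.1]{W} proved that
\begin{equation}\label{wang}
\la_\R(f)=\langle\la_\R(\HH)\cup\Lambda\rangle\quad\text{for some minimal }\Lambda,
\end{equation}
provided that $\HH$ is cubic of type (A), (B) or (C) and $f\in\partial\HH$ is tame. That paper leaves open whether $\la_\R(\HH)\subset\la_\R(f)$ on the wild boundary, and conjectures that there are counterexamples of all three types.

Several earlier results bear on this question. For type (D), counterexamples go back to Goldberg--Milnor \cite[Appendix B]{GM} and Inou--Kiwi \cite[\S8]{IK}. If $\HH$ is primitive, that is, if its bounded Fatou components have disjoint closures, the compactness theorem of \cite{IK} gives $\la_\Q(\HH)\subset\la_\Q(f)$ on all of $\partial\HH$. Boundary maps of the component containing $z^d$ are studied in \cite{Luo,CWY,CGZ}. A recent preprint of Gao and Peng \cite{GP} shows that $J_f$ is locally connected whenever $f\in\partial\HH$ has no irrationally indifferent cycle. Our proofs do not use that result.

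\subsection{Main Results}
Let $X(f)$ be the set of angles whose rays land on the grand orbit of a parabolic point of $f$. Let $\la^f_\R(\HH)$ be the relation obtained from $\la_\R(\HH)$ by turning every angle of $X(f)$ into a singleton class. Whenever we count the critical points attracted by a cycle, we count with multiplicity.

\begin{thm}[lamination of boundary maps]\label{main1}
Let $\HH\subset\mathcal P_d$ be a bounded hyperbolic component, and let $f\in\partial\HH$ have locally connected Julia set. Let $k$ be the number of critical points in $J_f$ plus the number of parabolic cycles. There are minimal invariant equivalence relations $\Lambda_1,\dots,\Lambda_k$ such that
\begin{equation}\label{formula}
\la_\R(f)=\langle\la^f_\R(\HH)\cup\Lambda_1\cup\dots\cup\Lambda_k\rangle .
\end{equation}
One can replace $\la_\R^f(\HH)$ by $\la_\R(\HH)$ in \eqref{formula} if and only if $\la_\Q(\HH)\subset\la_\Q(f)$. This inclusion holds unless some cycle of parabolic Fatou components attracts two or more critical points.

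For arbitrary $f\in\partial\HH$, the same statements hold for rational laminations.
\end{thm}

If $f$ has $a$ attracting cycles, then $k\le d-1-a$. For a tame cubic map of type (A), (B) or (C), the Julia set is locally connected (see \cite[\S1]{W}), the inclusion holds, and $k=1$. So \eqref{wang} is a special case.

Call $\HH$ \emph{persistent} if $\la_\Q(\HH)\subset\la_\Q(f)$ for every $f\in\partial\HH$. Two distinct bounded Fatou components \emph{touch} if their closures meet. A cycle of Fatou components is \emph{satellite} if two of its members touch. These notions do not depend on the map chosen in $\HH$.

\begin{thm}[persistence in any degree]\label{main2}
Let $\HH\subset\mathcal P_d$ be a bounded hyperbolic component.
\begin{enumerate}
\item If some satellite cycle attracts at least two critical points, then $\HH$ is not persistent. The inclusion fails at a map $g\in\partial\HH$ with no critical point in $J_g$.
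\item If every satellite cycle attracts only one critical point, and periodic Fatou components from different cycles never touch, then $\HH$ is persistent.
\end{enumerate}
In particular, a component of degree $d\ge3$ with one attracting cycle is persistent if and only if this cycle is not satellite.
\end{thm}

The map $g$ in (1) has locally connected Julia set \cite{DH}, so $\la_\R(g)$ is defined and does not contain $\la_\R(\HH)$.

Let $B$ be a Fatou component of period $p$ of a hyperbolic map $f$. A periodic point $x\in\partial B$ is \emph{rotational for $B$} if $f^p$ preserves the cyclic order of the $f^p$-orbit of $x$ on $\partial B$. This includes the case $f^p(x)=x$.

\begin{thm}[persistence for cubic polynomials]\label{main3}
Let $\HH\subset\mathcal P_3$ be a bounded hyperbolic component.
\begin{enumerate}
\item If $\HH$ has type {\rm(A)}, {\rm(B)} or {\rm(C)}, it fails to be persistent exactly when its cycle is satellite. This occurs for each of the three types.
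\item If $\HH$ has type {\rm(D)}, it fails to be persistent exactly when two periodic Fatou components from different cycles touch at a point which is rotational for both.
\end{enumerate}
\end{thm}

Part (1) proves the conjecture of \cite{W}. Our last result shows that \eqref{wang} does not extend unchanged to tame maps of higher degree.

\begin{thm}[failure on a tame boundary]\label{main4}
There are a bounded hyperbolic component $\HH\subset\mathcal P_5$ and a tame map $f\in\partial\HH$ with $\la_\Q(\HH)\not\subset\la_\Q(f)$.
\end{thm}

Two questions are not settled here. For $d\ge4$ we have no complete criterion for persistence when different cycles touch. We also do not decide whether Theorem \ref{main4} has an analogue in degree four.

\subsection{Structure of the Article and Strategy of the Proofs}
Section \ref{sec2} contains the tools for the positive results. Rational angles are controlled by the work of Petersen and Zakeri \cite{PZ} on limits of rays. For irrational angles we use no puzzle. We show that a new identification which is not caused by a critical point would force infinitely many new periodic identifications. Each of these needs a parabolic point, and there are only finitely many.

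Section \ref{sec3} prepares the counterexamples. It is known from parabolic implosion that rays and basins spiral around a nearly parabolic point when the multiplier approaches $1$ along a horocycle; see \cite{D,PZ}. At a satellite point, each attracting basin then sweeps through all petals of the limit map. We place a critical value on two successive turns of this spiral. This gives two maps in $\partial\HH$ whose critical values lie in different petals, and $\la_\Q(\HH)$ cannot survive at both. The theorems are proved in Section \ref{sec4}.

\section{External Rays and Laminations}\label{sec2}

\subsection{Notations}
We write $\tau=\tau_d$, and $E_f(z)$ for the set of angles of the rays landing at $z$. These rays cut the plane into the \emph{sectors at $z$}. Arcs $(s,t)\subset\RZ$ are positively oriented. A map $\sigma$ is \emph{consecutive-preserving} on a finite set $E\subset\RZ$ if $(\sigma s,\sigma t)$ is a component of $\RZ\setminus\sigma(E)$ whenever $(s,t)$ is a component of $\RZ\setminus E$. The word preperiodic includes periodic.

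We use the following facts about $f\in\mathcal C_d$; see \cite{DH,Mbook} unless stated otherwise.
\begin{enumerate}
\item[(F1)] Rational rays land precisely at the iterated preimages of repelling and parabolic periodic points. Such a point receives finitely many rays, all rational. The rays at a parabolic point have the period of its petals. If $J_f$ is locally connected, then $\la_\R(f)$ is closed and $f$ has no Cremer point.
\item[(F2)] If $z=z_\theta(f)$ is eventually repelling, then $\overline{R_g(\theta)}\to\overline{R_f(\theta)}$ and $z_\theta(g)\to z$ as $g\to f$ in $\mathcal C_d$. If moreover the orbit of $z$ contains no critical point, the rays with angles in $E_f(z)$ land together for all $g$ near $f$.
\item[(F3)] $\tau$ maps $E_f(z)$ onto $E_f(f(z))$. It is consecutive-preserving when these sets are finite, and injective unless $z$ is critical.
\item[(F4)] $\la_\Q(f)$ is closed in $(\Q/\Z)^2$ \cite{K1}. If $z$ has infinite orbit, then $E_f(z)$ is finite \cite{K2}.
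\item[(F5)] Each cycle of petals attracts a critical point with infinite orbit. A parabolic cycle with $\nu$ cycles of petals splits under perturbation into at most $\nu+1$ cycles of bounded period.
\end{enumerate}

\subsection{The Center of a Hyperbolic Component}
From now on $\HH$ is a bounded hyperbolic component and $f_0$ is its postcritically finite map. Each bounded Fatou component $B$ of $f_0$ is a Jordan domain. It has a continuation $B(f)$ for $f\in\HH$, and each $x\in J_{f_0}$ has a continuation $x(f)$.

\begin{thm}[Milnor \cite{Mhyp}]\label{milnor}
Let $B$ range over the bounded Fatou components of $f_0$ that meet a critical orbit. Choose $x_B\in\partial B$ with $f_0(x_B)=x_{f_0(B)}$. Let $G_B$ be Blaschke products of degree $\deg f_0|_B$ with $G_B(1)=1$, whose composition along each cycle has a fixed point in $\D$. Then there is a unique $f\in\HH$ admitting Riemann maps $\psi_B:\D\to B(f)$ with $\psi_B(1)=x_B(f)$ and $f\circ\psi_B=\psi_{f_0(B)}\circ G_B$. For cubic type {\rm(D)}, the two multipliers give a homeomorphism $\HH\to\D^2$.
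\end{thm}

An arc in $K_{f_0}$ is \emph{regulated} if it meets the closure of each bounded Fatou component within at most two closed internal rays. Any two points of $K_{f_0}$ are joined by a unique regulated arc. A Julia point in its interior receives two rays that separate its endpoints. The \emph{Hubbard tree} $T$ is the regulated hull of the critical orbits. Its vertices are its branch points and the points of the critical orbits. Each edge is mapped homeomorphically onto a union of edges, and any two Julia points of $T$ are eventually separated by a critical point \cite{DH,Po}.

\begin{lem}[non-preperiodic cut points]\label{cut}
Let $y\in J_{f_0}$ be a non-preperiodic point receiving at least two rays. Then it receives exactly two, and it is not on the boundary of a bounded Fatou component. If $y$ is interior to a regulated arc $I$, then $y$ is a limit of preperiodic points of $I\cap J_{f_0}$ whose eventual periods tend to infinity.
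\end{lem}

\begin{proof}
A sector at $y$ that misses $T$ contains no critical point, so $f_0$ multiplies its angular width by $d$. A sector that meets $T$ is sent, near $y$, to a sector that meets $T$, because a sector without critical values pulls back univalently. After replacing $y$ by an iterate and $I$ by the image of a short subarc, all sectors at $y$ therefore meet $T$, and so $y\in T$. Vertices are preperiodic. Hence $y$ is interior to an edge, there are two sectors, and $I$ agrees with $T$ near $y$. The tree meets the boundary of each Fatou component in a finite set, so all such intersection points are preperiodic.

The itinerary of $y$ through the edges determines $y$ among Julia points, so it is not eventually periodic. Thus some edge is visited infinitely often and has two different first return words $A$ and $A'$. The sequences $(A^nA')^\infty$ are realized by periodic points of $T$. The vertices account for only finitely many of these sequences, so for large $n$ we get Julia points whose periods tend to infinity. Prefixing longer and longer initial parts of the itinerary of $y$ gives the required points.
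\end{proof}

We also note the following. Suppose a regulated arc $I$ leaves $y\in J_{f_0}$ through the sector between $\theta$ and $\theta'$, and Julia points $y_n\in I\setminus\{y\}$ tend to $y$. By continuity of $\theta\mapsto z_\theta(f_0)$,
\begin{equation}\label{approx}
\text{the ray pairs at $y_n$ that separate the ends of $I$ converge to }(\theta,\theta').
\end{equation}

A point where two bounded Fatou components of $f_0$ touch is a \emph{contact point}. It is preperiodic by Lemma \ref{cut}. Since $f_0$ is locally injective on $J_{f_0}$, contact points map to contact points, and a component with a periodic boundary point is periodic.

\begin{lem}[short curves]\label{short}
Let $f_0^N(B)=B$ and $f_n\in\HH$. Let $\gamma_n\subset B(f_n)$ be connected sets on which the hyperbolic distance in $B(f_n)$ from $z$ to $f_n^N(z)$ tends uniformly to $0$. Then $\operatorname{diam}\gamma_n\to0$.
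\end{lem}

\begin{proof}
The domains $B(f_n)$ are uniformly bounded, so the monic polynomials $f_n^N(z)-z$ tend uniformly to $0$ on $\gamma_n$. Hence $\gamma_n$ is covered by $d^N$ disks whose radii tend to $0$.
\end{proof}

\subsection{Hausdorff Limits of External Rays}

\begin{thm}[Petersen--Zakeri {\cite[Basic Structure Lemma, Theorem A]{PZ}}]\label{pz}
Let $f_n\to f$ in $\mathcal C_d$, let $\theta$ have period $\ell$, and put $F=f^\ell$ and $w=z_\theta(f)$. Suppose that $\overline{R_{f_n}(\theta)}\to L$ in the Hausdorff metric and that $z_\theta(f_n)\to w'$.
\begin{enumerate}
\item $L\cap J_f$ consists of fixed points of $F$.
\item $L\cap\operatorname{int}K_f$ is a disjoint union of open arcs $\gamma$ in parabolic basins. Each has a simply connected neighborhood $V$ with $V\cap L=\gamma$, on which $F$ acts as a hyperbolic automorphism with axis $\gamma$.
\item Unless an immediate basin of $w$ contains at least two critical points of $F$, we have $w'=w$ and $L\cap J_f=\{w\}$, and both ends of every $\gamma$ are at $w$.
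\end{enumerate}
\end{thm}

For periodic angles the next statement follows at once; compare \cite[\S2.4]{W}. We need it for all rational angles.

\begin{prop}[continuity of landing points]\label{cont}
Let $f_n\to f$ in $\mathcal C_d$ and $\theta\in\Q/\Z$. Suppose that $z_\theta(f)$ is eventually mapped to a parabolic cycle, each of whose cycles of petals attracts only one critical point. Then $z_\theta(f_n)\to z_\theta(f)$.
\end{prop}

\begin{proof}
Choose $k$ with $\tau^k\theta$ periodic. Pass to a subsequence along which the rays and landing points of $\theta$ and $\tau^k\theta$ converge, and apply Theorem \ref{pz} to $\tau^k\theta$. The map $F$ is the first return map to each immediate basin $U$ of $w$, and it has a single critical point $c$ in $U$. So $L\cap K_f$ consists of $w$ and of loops based at $w$.

Let $\gamma\subset U$ be such a loop and let $\Phi:U\to\C$ be the Fatou coordinate, so that $\Phi\circ F=\Phi+1$. The critical orbits of $f$ meet $U$ only in the $F$-orbit of $c$. Hence the inverse germs of $\Phi$ and of $\Phi\circ f^k$ continue along all paths avoiding $\Phi(c)+\Z$. Since $F$ is injective on $V$, so is $\Phi$. Thus $\Phi(\gamma)$ is a simple curve, invariant under translation by $1$, and it divides $\C$ into two simply connected domains.

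If $\Phi(c)+\Z$ lay on this curve, $(\Phi|_V)^{-1}$ would extend over both domains to a bounded entire function, which is impossible. So one of the domains, say $\Pi$, has closure disjoint from $\Phi(c)+\Z$. Each component of $f^{-k}(\gamma)$ is the image of $\partial\Pi$ under a bounded inverse branch of $\Phi\circ f^k$ on $\overline\Pi$. By Lindel\"of's theorem, its two ends are at the same point of $f^{-k}(w)$.

The loops are isolated, so only finitely many of them leave a given neighborhood of $w$. Therefore $f^{-k}(L\cap K_f)$ is a finite disjoint union of compact sets, each containing one point of $f^{-k}(w)$. The part of $\lim\overline{R_{f_n}(\theta)}$ in $K_f$ is connected, being a nested intersection of limits of ray tails. It lies in one of these sets, and it contains both $z_\theta(f)$ and $\lim z_\theta(f_n)$. These two points belong to $f^{-k}(w)$, so they coincide.
\end{proof}

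\begin{lem}[rays approaching a parabolic point]\label{near}
Let $f_n\to f$ in $\mathcal C_d$ and let $w$ be a parabolic periodic point of $f$. If $\eta\in\Q/\Z$ and $\dist(w,R_{f_n}(\eta))\to0$, then $\eta$ is periodic and belongs to $X(f)$.
\end{lem}

\begin{proof}
Choose $N\ge1$ so that $f^N(w)=w$ and $\theta=\tau^N\eta$ is fixed by $\tau^N$. Take $z_n\in R_{f_n}(\eta)$ with $z_n\to w$, and take $z_n'\in R_{f_n}(\theta)$ with $f_n^N(z'_n)=f_n^N(z_n)$. The hyperbolic distance in $\C\setminus K_{f_n}$ between $z'_n$ and $f_n^N(z_n')$ is bounded. Also $f_n^N(z_n')\to w$, and $\dist(w,K_{f_n})\to0$ because $w$ is a limit of fixed points of $f_n^N$. By Koebe's theorem $z_n'\to w$. The maps $f_n^N$ are injective on a fixed neighborhood of $w$, so $z_n=z_n'$ and $\eta=\theta$. By (F2), $z_\eta(f)$ is not repelling.
\end{proof}

\subsection{Periodic Limits of Wandering Classes}
The next lemma is modeled on the fixed point theorems for dendrites in \cite[Chapter 7]{BFMOT}. We prove the form we need directly on the circle.

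\begin{lem}[periodic chords]\label{sink}
Let $\sigma=\tau_\delta$ with $\delta\ge2$. Let $\GG$ be a nonempty countable family of disjoint, pairwise unlinked finite subsets of $\RZ$, each having at least two points and no periodic point. Suppose that $\sigma$ maps each member onto a member in a consecutive-preserving way, and that the preimage of each member is a union of members. Then infinitely many pairs of distinct periodic angles are limits of pairs contained in members of $\GG$.
\end{lem}

\begin{proof}
Suppose not. After passing to an iterate of $\sigma$, the angles of all such pairs are fixed.

Enumerate $\GG$. The convex hulls of the first $n$ members cut the closed disk into finitely many regions. Call a region $Q$ a \emph{sink} if, for each of these members $E$ bordering $Q$, the sets $Q$ and $\sigma(E)$ are on the same side of $E$. From a region which is not a sink, cross an offending member $E$ toward $\sigma(E)$. This walk never turns back, so it ends at a sink. If it starts inside a sink of the previous stage, it stays inside. So there are nested sinks $Q_1\supset Q_2\supset\cdots$.

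Put $A_n=\overline{Q_n}\cap\RZ$ and $A=\bigcap A_n$, and call the complementary arcs of these sets \emph{holes}. For $E\in\GG$, let $V_E$ be the component of $\RZ\setminus E$ whose closure contains $A_n$ for large $n$. Each hole $(s,t)$ of $A_n$ satisfies $(t,s)=V_E$ for a member $E$ bordering $Q_n$, and therefore
\begin{equation}\label{out}
\sigma(s)\notin[s,t].
\end{equation}

Fix $E\in\GG$ and take $n$ so large that $E$ and all members in $\sigma^{-1}(E)$ have been listed. Since $\sigma$ is consecutive-preserving on them, it maps $A_n$ into the closure of a single component $V$ of $\RZ\setminus E$. If $V\neq V_E$, then $V$ lies in a hole of $A_n$, contrary to \eqref{out}. Thus
\begin{equation}\label{inv}
\sigma(A_n)\subset\overline{V_E}\quad\text{for large }n,
\end{equation}
and consequently $\sigma(A)\subset A$.

Let $(s,t)$ be a hole of $A$, where $s=t$ if $A$ is a point. It is an increasing union of holes $(s_n,t_n)$ of $A_n$, with $s_n,t_n\in E_n\in\GG$. We claim that $s$ is not fixed and that $V_{\sigma(E_n)}=(\sigma t_n,\sigma s_n)$ for large $n$.
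\begin{itemize}
\item Suppose $E_n$ is eventually constant. Then $s\in E_n$ is not periodic. The set $A_n$ contains an arc ending at $s$, so the second claim follows from \eqref{inv}.
\item Otherwise $s_n\ne s$ and $t_n\ne t$ for all $n$, because members are disjoint. If $s$ were fixed, then $\sigma(s_n)\in(s_n,t_n)$ for large $n$, contrary to \eqref{out}. For large $n$ the arc $(\sigma t_n,\sigma s_n)$ contains $\sigma(s)\in A$, which gives the second claim.
\end{itemize}

By the first claim, $A$ is not a point. By the second, $A\subset[\sigma t_n,\sigma s_n]$ for large $n$. Hence $\sigma s\ne\sigma t$, and $(\sigma s,\sigma t)$ is again a hole of $A$. This operation multiplies lengths below $1/\delta$ by $\delta$, and only finitely many holes have length at least $1/\delta$. So some hole is periodic. Its endpoints form a limit pair of distinct periodic angles, so they are fixed. This contradicts the first claim.
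\end{proof}

\section{Perturbations of a Parabolic Cycle}\label{sec3}

\subsection{A Normal Form}
Consider a holomorphic family of germs $G$, parametrized by a small neighborhood $\NN$ of a base point in $\C^n$. Assume that the base germ has a fixed point $x$ with exactly $q\ge2$ attracting petals, whose multiplier is a primitive $q$-th root of unity. Assume also that $x$ is not parabolic throughout the family. Put $F=G^q$.

\begin{lem}[normal form]\label{normal}
After shrinking $\NN$, there are a holomorphic function $\alpha$ on $\NN$, vanishing at the base point, and a local coordinate $z$ centered at the continuation of $x$ and holomorphic in the parameter, with the following properties. The fixed points of $F$ near $0$ are $0$ and the $q$-th roots of $\alpha$. The latter have multiplier $e^{-\alpha}$. The function $u=z^{-q}$ satisfies
\begin{equation}\label{nf}
u\circ F=u+(1-\alpha u)\Big(\frac{1-e^{-\alpha}}{\alpha}+(z^q-\alpha)\,b(z)\Big),
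\end{equation}
where $b$ is holomorphic and uniformly bounded on a fixed disk.
\end{lem}

\begin{proof}
For $0<i<q$ the point $x$ is a simple fixed point of $G^i$. So the $q+1$ fixed points of $F$ near $x$ either all coincide, or consist of $x$ and one $G$-cycle of length $q$. The function $\prod_{i=0}^{q-1}(G^i(y)-x)$ has a zero of order $q$ at $x$, so it equals $z^q$ for a local coordinate $z$. It takes a single value $\alpha_0$ on the cycle, and $\alpha_0$ is holomorphic in the parameter. Hence $F(z)=z+z(z^q-\alpha_0)U(z)$ with $U\ne0$.

The multiplier of the cycle is $1+q\alpha_0U(\alpha_0^{1/q})$. Write it as $e^{-\alpha}$. Then $\alpha/\alpha_0$ is holomorphic and nonzero, and a rescaling of $z$ makes $\alpha_0=\alpha$. Now $u\circ F=u+(1-\alpha u)V(z)$ with $V$ holomorphic. Differentiating at $u=1/\alpha$ gives $V=(1-e^{-\alpha})/\alpha$ at all roots of $z^q-\alpha$. This proves \eqref{nf}.
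\end{proof}

\subsection{Orbits Near the Parabolic Point}
Write $1/\alpha=h+iN$ with $h>0$, so that the cycle $z^q=\alpha$ is attracting. Put
\[
u_\alpha(w)=\frac{1-e^{-\alpha w}}{\alpha},\qquad D(w)=\dist\Big(w,\frac{2\pi i}{\alpha}\Z\Big).
\]
The zero $2\pi ik/\alpha$ of $u_\alpha$ has imaginary part $2\pi kh$. The point of the next lemma is that $M$ does not depend on $N$.

\begin{lem}[convergence to the attracting cycle]\label{trap}
There is $M>0$ with the following property. Let $h\ge M$ and $z_0^{-q}=u_\alpha(w_0)$. Suppose that $\re(\alpha w_0)\ge1$, or that
\[
M\le|w_0|\le10h\quad\text{and}\quad D(w_0+t)\ge|w_0|/10\ \text{ for all }t\ge0.
\]
Then the $F$-orbit of $z_0$ converges to a $q$-th root of $\alpha$.
\end{lem}

\begin{proof}
All implied constants depend only on the family. If $z^{-q}=u_\alpha(w)$, put
\[
\kappa=\frac{u_\alpha'(w)}{u_\alpha(w)}=\frac{\alpha}{e^{\alpha w}-1}=z^q-\alpha .
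\]
By \eqref{nf}, $F(z)^{-q}=u_\alpha(w_+)$, where
\begin{equation}\label{step}
w_+=w+1-\alpha^{-1}\log\big(1-\alpha e^\alpha\kappa\, b(z)\big).
\end{equation}
Let $w_0,w_1,\dots$ be the resulting lift of the orbit.

If $\re(\alpha w)\ge1$, then $|u_\alpha(w)|\ge h/2$ and $|\kappa|\le|\alpha|$. Since $\re\alpha=h|\alpha|^2$, we get $\re\alpha(w_+-w)\ge(h-O(1))|\alpha|^2$. So $\re(\alpha w_n)\to\infty$ and $u_\alpha(w_n)\to1/\alpha$. It remains to show that the orbit reaches this half-plane under the second hypothesis.

Consider the strip $-12\le\re(\alpha w)\le5$. If $\omega$ is the zero of $u_\alpha$ nearest to $w$, then $\xi=\alpha(w-\omega)$ satisfies $|\im\xi|\le\pi$, and
\begin{equation}\label{cell}
u_\alpha(w)=(w-\omega)\,\frac{1-e^{-\xi}}{\xi},
\end{equation}
where the last factor has bounded logarithm. Hence $|u_\alpha|\asymp D$, $|\kappa|\asymp1/D$ and $|\alpha|=O(1/D)$. Also $d\kappa/dw=-\kappa z^q=O(D^{-2})$. With $\beta=b(0)$, and for large $D=D(w)$, formula \eqref{step} gives $w_+=w+1+O(1/D)$ and, more precisely,
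\begin{equation}\label{step2}
w_+-w-1=\beta\big(\log u_\alpha(w_+)-\log u_\alpha(w)\big)+O(D^{-1-1/q}).
\end{equation}

We may assume $\re(\alpha w_0)<1$. Put $D_t=D(w_0+t)$, and let $n_1$ be the first integer with $\re\alpha(w_0+n_1)\ge2$. For $0\le t\le n_1$ we have $-10\le\re\alpha(w_0+t)\le3$, so $|\alpha|D_t<11$. We prove by induction that
\begin{equation}\label{shadow}
|w_n-w_0-n|\le D_n/20\qquad(0\le n\le n_1).
\end{equation}
This gives $\re(\alpha w_{n_1})\ge1$, as required.

Assume \eqref{shadow} for the indices below $n$. Since $D_t\ge M/10$, it holds at $n$ with $D_n/10$ on the right. The increment of $\log u_\alpha$ along $w_0,\dots,w_n$ therefore differs by $O(1)$ from its increment along the segment $[w_0,w_0+n]$. Divide this segment into $\nu$ intervals according to the nearest zero. These zeros occur in monotone order, and the imaginary parts of the first and last differ by at most $D_0+D_n$. Since $D_0\le|w_0|\le10D_n$, we get $\nu\le1+2D_n/h$.

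On each interval, \eqref{cell} shows that $\arg u_\alpha$ changes by $O(1)$, and the sum of the terms $D_i^{-1-1/q}$ is $O(1)$. The total increment of $\log|u_\alpha|$ is $O(\log D_n)$. Summing \eqref{step2}, we obtain
\[
|w_n-w_0-n|=O\big(\log D_n+D_n/h\big).
\]
This is at most $D_n/20$ if $M$ is large.
\end{proof}

\section{Lamination of Boundary Maps}\label{sec4}

\subsection{Classes Away from Critical and Parabolic Points}
In this subsection $f\in\partial\HH$ has locally connected Julia set.

\begin{lem}[surviving classes]\label{old}
We have $\la^f_\R(\HH)\subset\la_\R(f)$.
\end{lem}

\begin{proof}
For rational pairs this is (F2). By Lemma \ref{cut} and \eqref{approx}, a pair of distinct irrational angles in $\la_\R(\HH)$ is a limit of pairs in $\la_\Q(\HH)$ whose eventual periods tend to infinity. These pairs eventually avoid $X(f)$, and $\la_\R(f)$ is closed.
\end{proof}

\begin{prop}[no other new classes]\label{new}
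If the orbit of $z\in J_f$ contains no critical point and no parabolic point, then $E_f(z)$ lies in one class of $\la_\R(\HH)$.
\end{prop}

\begin{proof}
For preperiodic $z$ this follows from (F1) and (F2). Call $E_f(z')$ a \emph{wandering class} if $z'$ has infinite orbit. Such a class is finite and consists of irrational angles.

First, a wandering class $E_f(z')$ cannot separate a pair $(\eta,\eta')\in\la_\Q(\HH)$. Indeed, take $f_n\to f$ in $\HH$, and a Hausdorff limit of the curves $\overline{R_{f_n}(\eta)\cup R_{f_n}(\eta')}$ truncated at a fixed equipotential. This limit is a continuum, and outside $K_f$ it lies on $R_f(\eta)\cup R_f(\eta')$. If $E_f(z')$ separated $\eta$ from $\eta'$, the continuum would contain $z'$. But its Julia points are preperiodic by Theorem \ref{pz}(1).

Suppose that two angles of a wandering class land, for $f_0$, at points $y\ne y'$. By the first step, the regulated arc from $y$ to $y'$ has no preperiodic Julia point in its interior. By Lemma \ref{cut} it has no Julia point there at all. So $y,y'\in\partial B$ for some bounded Fatou component $B$. By the same lemma, a non-preperiodic point of $\partial B$ receives one ray and lies on the boundary of no other bounded component. We conclude:
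\begin{itemize}
\item[$(*)$] If one angle of a wandering class lands on $\partial B$ for $f_0$, then all its angles land on $\partial B$, at distinct points.
\end{itemize}

Now suppose the proposition fails at a point $z$ with infinite orbit. Then $E_f(z)$ has at least two angles, and they land on some $\partial B$. By (F3), all forward images of $E_f(z)$ have at least two angles. So we may assume that $B$ is periodic, of period $p$. Identify $f_0^p|_{\partial B}$ with $\tau_\delta$. Among the classes $E_f(z')$ with $z'$ in the grand orbit of $z$ under $f^p$, take those which land on $\partial B$, and let $\GG$ be the family of their sets of landing points. By $(*)$ and (F3), $\GG$ satisfies the hypotheses of Lemma \ref{sink}.

That lemma gives infinitely many pairs of distinct periodic points of $\partial B$. Since $\la_\R(f)$ is closed, each of them is the pair of landing points of periodic angles $\theta,\theta'$ with $(\theta,\theta')\in\la_\R(f)\setminus\la_\R(\HH)$. By (F2), $z_\theta(f)$ is parabolic. Only finitely many rays land at parabolic periodic points, which is a contradiction.
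\end{proof}

\subsection{Persistence}
Let $f_n\in\HH$ converge to $f$, and let $w$ be a parabolic periodic point of $f$. We say that $y\in K_{f_0}$ is \emph{attached to $w$} in two cases: if $y$ is the center of a periodic Fatou component $B$ with $\dist(w,B(f_n))\to0$, and if $y=z_\theta(f_0)$ for an angle with $z_\theta(f)=w$.

\begin{lem}[chains of components]\label{chain}
If $y\ne y'$ are attached to $w$, the regulated arc joining them is covered by the closures of finitely many periodic Fatou components. Each Julia point in its interior receives a periodic ray with angle in $X(f)$.
\end{lem}

\begin{proof}
Take a preperiodic Julia point in the interior of the arc. It receives two rays which, for every map in $\HH$, separate the component or ray defining $y$ from the one defining $y'$. Along a subsequence, one of these two rays must approach $w$. By Lemma \ref{near}, its angle is one of the finitely many periodic angles in $X(f)$. By Lemma \ref{cut}, the interior of the arc then has no further Julia points. Every component met by the arc has a periodic point in its closure, and so is periodic.
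\end{proof}

\begin{prop}[persistence]\label{persist}
Under the hypotheses of Theorem \ref{main2}(2), $\HH$ is persistent.
\end{prop}

\begin{proof}
Let $f_n\in\HH$ tend to $f$. Say that a preperiodic point of $J_{f_0}$ \emph{survives} if its rays land together for $f$. By (F2), all points of sufficiently large eventual period survive.

\emph{Contact points survive.} Let $\theta$ be an angle of a contact point. It suffices to show that $z_\theta(f_n)\to z_\theta(f)$. Choose $j$ with $\tau^j\theta$ periodic. By (F2) we may assume that $w=z_{\tau^j\theta}(f)$ is parabolic. The point $x=z_{\tau^j\theta}(f_0)$ is a periodic contact point. By hypothesis, the components at $x$ belong to one satellite cycle $\mathcal B$.

Let $c$ be a critical point of $f$ attracted by the cycle of $w$, and let critical points $c_n$ of $f_n$ tend to $c$. Along a subsequence, $c_n\in V(f_n)$ for a fixed Fatou component $V$ of $f_0$. Choose $k$ and $P\ge1$ so that $B=f_0^k(V)$ is fixed by $f_0^P$ and $f^{k+iP}(c)\to w$ as $i\to\infty$. Since $f_n^{k+iP}(c_n)\in B(f_n)$ for all $i$, the center of $B$ is attached to $w$. So is $x$. By Lemma \ref{chain}, a chain of touching periodic components joins $x$ to $B$, and hence $B\in\mathcal B$. As $\mathcal B$ attracts only one critical point, so does the cycle of $w$. Proposition \ref{cont} now applies.

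\emph{Every other preperiodic point $y$ survives.} At most one sector at $y$ contains a bounded Fatou component with $y$ on its boundary. Take any other sector, between $\theta$ and $\theta'$, and a regulated arc $I$ leaving $y$ through it. Then $I\cap J_{f_0}$ accumulates at $y$. If non-preperiodic points of this set accumulate at $y$, then so do surviving points, by Lemma \ref{cut}. Otherwise the set is countable near $y$, so its isolated points accumulate at $y$. These are contact points, and they survive. In both cases \eqref{approx} and (F4) give $(\theta,\theta')\in\la_\Q(f)$. At most one sector was omitted, so $y$ survives by transitivity.
\end{proof}

\subsection{Satellite Cycles}

\begin{lem}[counting critical values]\label{count}
Let $g\in\mathcal C_d$ have no critical point in $J_g$, and assume $\la_\Q(\HH)\subset\la_\Q(g)$. Let $(\theta,\theta')\in\la_\Q(\HH)$ with $\theta\ne\theta'$. Let $S(g)$ be the domain bounded by these two rays that contains the rays with angles in $(\theta,\theta')$. For $k\ge1$, the number $\nu_k$ of critical points $c$ with $g^k(c)\in S(g)$, counted with multiplicity, does not depend on $g$.
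\end{lem}

\begin{proof}
The preimage of $\partial S(g)$ under $g^k$ consists of $d^k$ disjoint curves. Each pairs an angle of $\tau^{-k}(\theta)$ with an angle of $\tau^{-k}(\theta')$. By the inclusion, this pairing is the same as for $f_0$. So the number $r$ of components of $g^{-k}(S(g))$ does not depend on $g$. These components are simply connected, so $g^k$ has $n_k=d^k-r$ critical points over $S(g)$. The chain rule gives $n_k=\sum_{i=1}^kd^{k-i}\nu_i$. Hence $\nu_k=n_k-dn_{k-1}$, where $n_0=0$.
\end{proof}

\begin{prop}[loss of the lamination]\label{fail}
If a satellite cycle attracts at least two critical points, there is $g\in\partial\HH$ with no critical point in $J_g$ such that $\la_\Q(\HH)\not\subset\la_\Q(g)$.
\end{prop}

\begin{proof}
Let $B_i=f_0^i(B_0)$, $i\in\Z/p$, be the cycle, labeled so that $\delta=\deg f_0|_{B_0}\ge2$. Then $B_0$ touches some $B_j$ at a point $x$. Since $K_{f_0}$ is full, touching components cannot form a closed chain. This forces $f_0^p(x)=f_0^j(x)=x$; compare \cite[\S2.4]{W}. So $x$ has period $m$, where $p=mq$ and $q\ge2$, and $x\in\partial B_{im}$ for all $i$. For a map $f$ we write $G=f^m$ and $F=f^p$.

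\smallskip
\textbf{Step 1: a parabolic map in $\partial\HH$.}
Put $\Delta=\prod_{i\ne0}\deg f_0|_{B_i}$ and $A_t(z)=(z+t)/(1+tz)$. For $0<t<1$, apply Theorem \ref{milnor} with $x_{B_i}=f_0^i(x)$ and
\[
G_{B_0}(z)=A_t\big(z^{\delta-1}A_{-t^\Delta}(z)\big),\qquad G_B(z)=z^{\deg f_0|_B}\quad(B\ne B_0).
\]
We obtain $f_t\in\HH$. In the model, the return map to $B_1$ is $P_t(z)=G_{B_0}(z^\Delta)$. It fixes $t$, with multiplier in $(0,1)$. One simple critical point $c_1$ corresponds to the critical point of $G_{B_0}$ in $(0,t^\Delta)$. The others, $c_2,\dots,c_{d-1}$, correspond to origins of disks. They fall onto attracting cycles after a bounded number of steps. Let $I\subset\{2,\dots,d-1\}$ index those which fall onto our cycle. By hypothesis $I\neq\emptyset$, say $2\in I$.

The map $P_t$ preserves the geodesic $[t,1)$, is increasing on it, and contracts the hyperbolic metric. So the displacement of a point of $[t,1)$ increases toward $1$, and is bounded by $\log P_t'(1)$. Moreover,
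\[
P_t'(1)=\Delta\,\frac{1-t}{1+t}\Big(\delta-1+\frac{1+t^\Delta}{1-t^\Delta}\Big)\longrightarrow1\qquad(t\to1).
\]
Let $f_*$ be a limit of $f_t$ along a sequence $t\to1$, taken in the space $\C^{d-1}$ of maps with marked critical points. Let $x_*=\lim x(f_t)$. By Lemma \ref{short}, the $q$ attracting points in the components $B_{im}(f_t)$ all tend to $x_*$. Hence $G'(x_*)$ is a root of unity, of some order $s$ dividing $q$.

The point $x_*$ has the same multiplicity as a fixed point of $G^s$ and of $G^q$. So after perturbation all nearby fixed points of $G^q$ are fixed by $G^s$, and therefore $s=q$. In particular $x_*$ is a simple fixed point of $G$, and its exact period is $m$. Only $c_1$ can have infinite orbit under $f_*$. By (F5), $f_*$ has one cycle of petals, and it attracts $c_1$. Thus Section \ref{sec3} applies on a neighborhood $\NN$ of $f_*$, with coordinate $z_f$ and function $\alpha$. The numbers $\alpha(f_t)$ are positive and tend to $0$.

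\smallskip
\textbf{Step 2: sectors at the parabolic point.}
By (F2), the rays of $x$ cannot land at repelling points of $f_*$. So some forward image $\theta$ of one of their angles has $z_\theta(f_*)=x_*$. The angles $\tau^{im}\theta$, $0\le i<q$, are equivalent in $\la_\Q(\HH)$. Their rays land at $x_*$, one through each repelling petal.

If $g\in\NN$ and $\alpha(g)=0$, then \eqref{nf} reads $u\circ F=u+1+O(1/u)$, uniformly in $g$. For large $M'$, the $q$ components of $\{\re u<-M'\}$ are therefore repelling petals. A fundamental segment of each of our rays stays in its petal under perturbation. So for $g$ near $f_*$ with $\alpha(g)=0$, these rays land at the continuation of $x_*$, and their closures tend to those of $f_*$ as $g\to f_*$. They bound $q$ sectors $S_i(g)$. Each sector contains exactly one component of
\[
\mathcal U=\{z:\ |u|>M',\ |\arg u|<3\pi/4\},
\]
a set which lies in the parabolic basin. After shrinking $\NN$, the correspondence between sectors and components of $\mathcal U$ does not depend on $g$.

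Choose $k\ge1$ so that $f_t^k(c_j)$ is periodic for all $j\ge2$ and $f_*^k(c_2)=x_*$. For $j\in I$, let $k_j\in[k,k+m)$ satisfy $f_*^{k_j}(c_j)=x_*$. Shrink $\NN$ once more, so that the following hold.
\begin{enumerate}
\item[(a)] If $f_*^k(c_j)\ne x_*$, then the index of the sector containing $g^k(c_j)$ is the same for all $g\in\NN$ with $\alpha(g)=0$.
\item[(b)] For some $k_1$, the $u$-coordinate of $f^{k_1}(c_1)$ stays in a bounded subset of $\{\re u>2M\}$ for $f\in\NN$. Here $M$ is the constant of Lemma \ref{trap}, enlarged so that $M\ge M'$.
\end{enumerate}

\smallskip
\textbf{Step 3: parameters near $f_*$.}
For $j\in I$ put $v_j(f)=z_f(f^{k_j}(c_j))$ and $\rho_j=v_j^q$. For the other $j\ge2$, let $\rho_j(f)$ be the difference between $f^k(c_j)$ and the continuation of the attracting periodic point $f_*^k(c_j)$. Consider
\[
\Theta=(\alpha,\rho_2,\dots,\rho_{d-1}):\NN\to\C^{d-1}.
\]
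The fiber $\Theta^{-1}(0)$ lies in an algebraic set on which $F$ has a multiple fixed point and $c_2,\dots,c_{d-1}$ satisfy fixed preperiodicity relations. On this set $c_1$ lies in a parabolic basin, by (F5). The set is thus contained in the connectedness locus, so it is compact and hence finite.

It follows that $\Theta$ restricts to a finite branched covering from a smaller neighborhood of $f_*$ onto a polydisk centered at $0$. Paths lift under such a map, from any preimage of their starting point \cite{Fl}.

\smallskip
\textbf{Step 4: two paths in $\HH$.}
Fix $f_t$ very close to $f_*$, and put $h=1/\alpha(f_t)$. Then $\rho_j(f_t)=1/h$ for $j\in I$. The remaining $\rho_j$ vanish, and we keep them equal to $0$.

First keep $\alpha=1/h$, and move $1/\rho_j$ along the real axis from $h$ to $2h$ for all $j\in I$. In other words, $1/\rho_j=u_\alpha(s-\pi ih)$ with $s$ decreasing from $\infty$ to $0$. Lift this path starting at $f_t$. At its end,
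\[
1/\rho_j=2h=u_\alpha(-\pi ih)=u_\alpha(-3\pi ih).
\]
We continue from there in two ways, indexed by $\varepsilon\in\{0,1\}$. As $N$ increases from $0$ to $\infty$, let
\[
\frac1\alpha=h+iN,\qquad\frac1{\rho_2}=u_\alpha\big(-(2\varepsilon+1)\pi ih\big),\qquad\frac1{\rho_j}=u_\alpha(-\pi ih)\quad(j\in I\setminus\{2\}).
\]
On the lines $\im w=-\pi h$ and $\im w=-3\pi h$ we have $D\ge\pi h$. So by \eqref{cell} all coordinates of these paths are $O(1/h)$. For large $h$ the paths stay in a compact part of the polydisk, and we lift them.

Along the lifts, Lemma \ref{trap} shows that each $c_j$ with $j\in I$ converges to the attracting cycle $z^q=\alpha$. The lemma also applies to $c_1$. Indeed, by (b) and for large $h$, the $u$-coordinate of $f^{k_1}(c_1)$ equals $u_\alpha(w_0)$ with $\re w_0>M$ and $|w_0|\le h$, and then $D(w_0+s)\ge|w_0|$ for $s\ge0$. The other critical points fall onto attracting cycles. Hence both lifts consist of hyperbolic maps, and so they lie in $\HH$.

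Let $g_\varepsilon$ be a limit point of the lift with index $\varepsilon$ as $N\to\infty$. Then $\alpha(g_\varepsilon)=0$, so $g_\varepsilon\in\partial\HH$. For $j\in I$ we have $v_j(g_\varepsilon)^{-q}\in\{-\pi ih,-3\pi ih\}$, so $v_j(g_\varepsilon)\in\mathcal U$. Together with (b), this shows that all critical points of $g_\varepsilon$ lie in the Fatou set.

\smallskip
\textbf{Step 5: comparison of $g_0$ and $g_1$.}
Along each lift, $v_j$ is a continuous $q$-th root of $\rho_j\ne0$, and the two lifts start together. Thus $v_j(g_0)=v_j(g_1)$ for $j\in I\setminus\{2\}$. For $j=2$, the ratio of the two values of $1/\rho_2$ is
\[
\frac{u_\alpha(-3\pi ih)}{u_\alpha(-\pi ih)}=1+Y+Y^2=Y^2\Big(1-\frac{e^{2\pi i/3}}{Y}\Big)\Big(1-\frac{e^{-2\pi i/3}}{Y}\Big),\qquad Y=e^{\pi ih/(h+iN)}.
\]
As $N$ runs from $0$ to $\infty$, the point $Y$ moves from $-1$ to $1$ outside the unit disk, and its argument decreases from $\pi$ to $0$. The last two factors stay in the right half-plane and are complex conjugate at both ends. So the ratio moves from $1$ to $3$ while its argument changes by $-2\pi$. Therefore
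\[
v_2(g_1)=3^{-1/q}e^{2\pi i/q}\,v_2(g_0).
\]
Since $q\ge2$, these points lie in different components of $\mathcal U$.

Thus $g_0^k(c_2)$ and $g_1^k(c_2)$ lie in sectors with different indices. For every $j\ne2$ the indices agree, by (a) or by $v_j(g_0)=v_j(g_1)$. By Lemma \ref{count}, the inclusion $\la_\Q(\HH)\subset\la_\Q(g_\varepsilon)$ fails for at least one $\varepsilon$.
\end{proof}

\subsection{Cubic Components of Type (D)}

\begin{prop}[type (D)]\label{typeD}
A cubic component $\HH$ of type {\rm(D)} fails to be persistent if and only if two periodic Fatou components from different cycles touch at a point which is rotational for both.
\end{prop}

\begin{proof}
Let $p$ and $p'$ be the periods of the attracting cycles.

Suppose the inclusion fails at $f=\lim f_n$. By (F2) and Proposition \ref{cont}, a parabolic cycle attracts both critical points. Then all other cycles of $f$ are repelling. So both attracting cycles converge to the parabolic cycle, whose period divides $p$ and $p'$. Choose two components, one from each cycle, whose centers are attached to the same parabolic point. In the chain given by Lemma \ref{chain}, some two consecutive components $B,B'$ belong to different cycles. Their contact point $x$ has a periodic angle $\theta$ with $z_\theta(f)$ parabolic.

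The map $f^p$ fixes $z_\theta(f)$ and is conformal there. So $\tau^p$ preserves the cyclic order of the $\tau^p$-orbit of $\theta$. The same holds for $p'$. Hence $x$ is rotational for $B$ and for $B'$.

Conversely, let $B$ and $B'$ touch at $x$, with rotation numbers $r/q$ and $r'/q'$ in lowest terms. Put $\omega=e^{2\pi ir/q}$ and $\omega'=e^{2\pi ir'/q'}$. Let $a\in B$ and $a'\in B'$ be the attracting points. Their multipliers $(\mu,\mu')\in\D^2$ parametrize $\HH$. Let $Z\subset\partial\HH$ be the cluster set of $f$ as $(\mu,\mu')\to(\omega,\omega')$. It is nonempty and connected. We assume that $\HH$ is persistent and derive a contradiction.

\emph{Every $f\in Z$ has two cycles of petals.} Let $f_n\to f$ with multipliers tending to $(\omega,\omega')$, and suppose that $f$ has only one. Then both attracting cycles converge to the unique parabolic cycle. By (F5), no repelling cycle of bounded period accumulates on it. Let the ray of angle $\theta$ land on this cycle. A subsequence of $z_\theta(f_n)$ tends to a periodic point $y$ outside it. By Proposition \ref{cont}, both critical points lie in the parabolic basin, so $y$ is repelling. Take $\eta\in E_f(y)$. By (F2), $z_\eta(f_n)=z_\theta(f_n)$ for large $n$ in the subsequence. Thus $(\theta,\eta)\in\la_\Q(\HH)\setminus\la_\Q(f)$, contrary to persistence.

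Cubic polynomials with two cycles of petals of bounded period form a constructible subset of $\mathcal P_3$. It lies in $\mathcal C_3$, so it is finite. Hence $Z$ is a single map $f_*$. The cluster sets of $a(f)$, $a'(f)$ and $x(f)$ are connected and finite, so these three points have limits.

\emph{The three limits coincide.} To see this for $a$ and $x$, we may take $\mu=t\omega$ with $t\uparrow1$. The singular values of the Koenigs coordinate of $f^p$ on $B(f)$ lie on $q$ equally spaced half-lines from $0$. Its inverse germ at $0$ therefore extends to the $q$ sectors between them. The images of the bisectors are $q$ curves from $a(f)$, otherwise disjoint, on which $f^{pq}$ has hyperbolic displacement $O(1-t)$. They land on $\partial B(f)$, and $f^p$ permutes them with rotation number $r/q$.

The landing points are distinct, because an iterate that fixes one of them and preserves $B(f)$ also preserves the linear order of the curves landing there. Angle doubling has only one cycle with a given rotation number \cite{BS}. So one of the curves lands at $x(f)$, and Lemma \ref{short} gives $a(f)-x(f)\to0$. The same argument applies to $a'$.

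The three cycles thus converge to one parabolic cycle of $f_*$, and by (F5) no other cycle of bounded period does. Let $m$ and $\mu_x$ be the period and multiplier of $x(f)$, and let $n$ be a common multiple of $pq$, $p'q'$ and $m$. By continuity of the holomorphic fixed point index of $f^n$, the sum
\[
\frac{p}{1-\mu^{n/p}}+\frac{p'}{1-(\mu')^{n/p'}}+\frac{m}{1-\mu_x^{n/m}}
\]
stays bounded as $(\mu,\mu')\to(\omega,\omega')$. We can approach this point within $\D^2$ so that the first two terms equal $p+iN$ and $p'-iN$, with $N\to\infty$. Then the third term stays bounded. This is impossible, since $\mu_x^{n/m}\to1$.
\end{proof}

\subsection{Proof of the Main Theorems}

\begin{proof}[Proof of Theorem \ref{main1}]
To each parabolic cycle we assign the relation whose classes are the sets $E_f(z)$, for $z$ in its grand orbit, together with singletons. For each critical point $c\in J_f$ we choose $\theta\in E_f(f(c))$ and put $E^*=E_f(c)\cap\tau^{-1}(\theta)$. We assign to $c$ the relation whose classes are the sets $E_f(z)\cap\tau^{-n}(E^*)$, for $f^n(z)=c$ and $n\ge0$, together with singletons. By (F3), and since $c$ is not periodic, these $k$ relations $\Lambda_i$ are invariant and minimal.

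Let $\approx$ be the right side of \eqref{formula}. By Lemma \ref{old} it is contained in $\la_\R(f)$. The relation $\la^f_\R(\HH)$ is invariant, because $X(f)$ is completely invariant. Chains of equivalences therefore lift under $\tau$, so $\approx$ is invariant as well.

We show that each $E_f(z)$ is a single $\approx$-class. This is clear if $z$ is eventually parabolic. Otherwise the orbit of $z$ meets the critical set only finitely often, so Proposition \ref{new} gives the claim for some iterate of $z$. By induction we may assume it for $f(z)$. Then every $\approx$-class in $E_f(z)$ maps onto $E_f(f(z))$. If $z$ is not critical, there is only one such class, by (F3). If $z$ is critical, every such class meets $E^*$, and again there is only one. This proves \eqref{formula}.

The relations $\la_\R(\HH)$ and $\la^f_\R(\HH)$ differ only in rational pairs. So the replacement is possible exactly when $\la_\Q(\HH)\subset\la_\Q(f)$. If no cycle of parabolic components attracts two critical points, this inclusion follows from (F2) and Proposition \ref{cont}.

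On rational angles, Lemma \ref{old} and Proposition \ref{new} reduce to (F2), which does not require local connectivity. The same argument therefore proves the last statement, with the trivial relation assigned to critical points that receive no rational ray.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main2} and \ref{main3}]
Theorem \ref{main2} consists of Propositions \ref{fail} and \ref{persist}. Together with Proposition \ref{typeD}, it gives both criteria of Theorem \ref{main3}. It remains to exhibit satellite cycles of the three types. Up to affine conjugacy, consider
\[
z^3+i,\qquad z^3-\tfrac32z,\qquad 1-\tfrac34z^2-\tfrac14z^3 .
\]
Their superattracting cycles are $\{0,i\}$, $\{\pm1/\sqrt2\}$ and $\{0,1\}$. For the third map, the critical point $-2$ is sent to $0$. So the types are (A), (B) and (C).

Each map sends the segment between the two points of its cycle homeomorphically onto itself. The two immediate basins meet this segment in intervals that end at repelling fixed points of the second iterate. If these points were distinct, there would be a non-repelling fixed point of the second iterate between them, which is impossible. So the two components touch.
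\end{proof}

The last proof uses real symmetry, as in the cubic example of \cite[Appendix B]{GM}. Here the two fixed points that collide are repelling.

\begin{proof}[Proof of Theorem \ref{main4}]
Let $b=(3/8)^{1/4}$ and $f_0(z)=z^5+\frac{10}3b^2z^3+5b^4z$. Then $f_0'(z)=5(z^2+b^2)^2$, and the critical points $\pm ib$ are fixed. Let $\HH$ be the component of $f_0$, and let $B$ be the immediate basin of $ib$. The rays of angles $0$ and $1/2$ are the two real half-lines from $0$, so $(0,1/2)\in\la_\Q(\HH)$.

For $0<t<1$ put $G_t(z)=z^2(t-z)/(1-tz)$. This map increases on $[0,c_t]$, where $c_t\in(0,t)$ is critical, and $G_t(r)<r$ on $(0,c_t]$. As $t\to1$, we have $G_t\to z^2$ locally uniformly and $c_t\to1$. Apply Theorem \ref{milnor} with a symmetric marking. On $B$ use $G_t$, conjugated by a rotation so that it fixes $1$, and on the mirror image of $B$ use the complex conjugate model. By uniqueness, the resulting map $f_t\in\HH$ is real. Let $f$ be a limit of $f_t$ along a sequence $t\to1$. Both attracting fixed points stay superattracting.

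We claim that $f$ has a multiple fixed point. Let $\psi_t:\D\to B(f_t)$ conjugate $G_t$ to $f_t$. Along a subsequence, $\psi_t$ tends to a univalent map $\psi$ with $\psi(z^2)=f(\psi(z))$. By the usual landing argument and the Snail Lemma \cite{Mbook}, the invariant curve $\psi([0,1))$ lands at a fixed point which is repelling or has multiplier $1$.

Suppose it is repelling. Choose a small disk $U$ around it such that, for $t$ near $1$ in our sequence, $U$ contains no critical point of $f_t$ and $f_t(\partial U)\cap U=\emptyset$. For a fixed $r$ near $1$ and all such $t$ close enough to $1$, we have $r<c_t$ and $\psi_t([G_t(r),r])\subset U$. The curve $\psi_t([r,c_t])$ cannot leave $U$, since its first point on $\partial U$ would be mapped into $U$. But this curve ends at a critical point. The claim follows, and $f$ is a tame point of $\partial\HH$.

The rays of $f_t$ with angles $0$ and $1/2$ are real and land together. Hence $K_{f_t}\cap\R$ is a single fixed point $x_t$, with multiplier $\mu_x>1$. Besides $x_t$ and the two superattracting points, $f_t$ has two non-real repelling fixed points $y_t$ and $\overline{y_t}$. Let $\mu_y$ be the multiplier of $y_t$. The index formula gives
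\[
\frac1{\mu_x-1}=2+2\re\frac1{1-\mu_y}<3 .
\]
So $\mu_x>4/3$, and $\lim x_t$ is a simple fixed point of $f$. The multiple fixed point must therefore be the common limit of $y_t$ and $\overline{y_t}$. It is real and differs from $\lim x_t$. Thus $K_f\cap\R$ has more than one point. The rays of $f$ with angles $0$ and $1/2$ land at its maximum and its minimum, so $(0,1/2)\notin\la_\Q(f)$.
\end{proof}

\end{document}
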